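\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\eE}{\mathbb{E}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PSyn}{\mathsf{PSyn}}
\newcommand{\PSem}{\mathsf{PSem}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Pre}{\mathsf{Pre}}
\newcommand{\Hit}{\mathsf{Hit}}
\newcommand{\GFMi}{GFM$^\infty$}

\title{Good-for-MDPs Automata for Infinite State Spaces:
  A Complete Simulation and Its Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  We determine which B\"uchi automata can be used to analyze arbitrary Markov
  decision processes (MDPs), including those with continuous state spaces.
  They are exactly the automata that win a randomized simulation game, played
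  on finite words against an oblivious spoiler.  More generally, this game is
  sound and complete for comparing any two B\"uchi automata on all MDPs.  The
  standard limit-deterministic automata and the slim automata qualify.  Other
  good-for-MDPs (GFM) automata, whose definition refers to finite MDPs only, may
  report probability $0$ for a specification that holds surely, and repairing
  them may take exponentially many states.  While the GFM property is
  decidable in exponential time, we prove that being good for arbitrary MDPs
  is $\Pi^0_3$-complete.  We also answer two open questions by showing that
  stochastic resolvability of B\"uchi and co-B\"uchi automata and positive
  resolvability of finite automata are undecidable.
\end{abstract}

\section{Introduction}

To control a Markov decision process (MDP) against an $\omega$-regular
specification, one usually translates the specification into an automaton and
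maximizes the probability of acceptance in the product.  If the automaton is
nondeterministic, its transitions have to be chosen without knowing the future,
and the product may underestimate what the MDP can achieve.  Hahn, Perez,
Schewe, Somenzi, Trivedi, and Wojtczak \cite{HPSSTW20} call an automaton
\emph{good for MDPs} (GFM) if this never happens.  GFM B\"uchi automata
recognize all $\omega$-regular languages, and their simple acceptance condition
makes them well suited to reinforcement learning (RL).

The definition, however, ranges over \emph{finite} MDPs.  Its theory rests on a
fact about finite systems: under a finite-memory strategy, a run ends up in a
component where every possible finite behavior recurs.  Many systems to which
the automata are applied have continuous state spaces \cite{HKA20,KS20}, among
them the cart-pole of the case study in \cite{HPSSTW20}.  In such a system, an
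opportunity to resolve nondeterminism need not come back.  We therefore ask
which automata are good for arbitrary MDPs, and call them \GFMi.

The answer connects two themes of \cite{HPSSTW20}.  That paper gives simulation
relations that are sound, but not complete, for establishing the GFM property.
It also argues informally that learning profits from automata that tend to
accept under random choices.  We show that simulation \emph{with} random
choices characterizes \GFMi\ exactly.

\noindent\textbf{Related Work.}
Limit-deterministic automata are the classic tool for finite MDPs
\cite{CY95,HLSTZ15,SEJK16}.  Schewe, Tang, and Zhanabekova \cite{STZ} showed
that the GFM property is decidable in {\sc ExpTime} and {\sc PSpace}-hard.  GFM
automata are separated exponentially from good-for-games and from general
nondeterministic automata in \cite{ST23}.  These results concern finite MDPs.
For countable MDPs, Kiefer et al.\ \cite{KMST19} study the memory that B\"uchi
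objectives require.

Random resolution of nondeterminism has been studied by two groups.  Henzinger,
Prakash, and Thejaswini \cite{HPT25} ask for a resolver that succeeds almost
surely on every accepted word.  They show that checking a given resolver is
undecidable, and leave open whether the existence of one is decidable for
B\"uchi, co-B\"uchi, and parity automata.  Paul et al.\ \cite{PPSTTY25} ask for
success with probability at least $\lambda$.  They prove undecidability when
$\lambda$ is given, and leave open the question of whether some $\lambda>0$
works.

\noindent\textbf{Contribution.}
Our main result (Theorem~\ref{thm:main}) is a complete simulation.  A spoiler
commits to a finite run of an automaton $\Bb$, cut into $N$ segments that each
contain an accepting transition.  A duplicator sees this run step by step and
builds a run of $\Aa$ on the same word, using random choices.  We prove that
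$\Aa$ achieves at least the value of $\Bb$ on every MDP if, and only if, for all
$k$ and $\eps$ there is an $N$ for which the duplicator can take accepting
transitions in $k$ segments with probability at least $1-\eps$.  The key step is
a probabilistic counterpart of the ranks of Kupferman and Vardi \cite{KV01}.

We also show where the finite theory carries over.  It does so for all
limit-deterministic GFM automata with a deterministic initial part
(Theorem~\ref{thm:transfer}) and for the simulation relations of
\cite{HPSSTW20} (Theorem~\ref{thm:aec}).  This justifies the use of the standard
constructions on continuous state spaces.  It does not do so in general, and
the two classes are exponentially far apart (Theorem~\ref{thm:gap}).

Finally, we prove that the \GFMi\ property is $\Pi^0_3$-complete, even for
limit-deterministic automata that are known to be GFM
(Theorem~\ref{thm:pi3}).  The three quantifier blocks in our characterization
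are thus unavoidable.  A simpler reduction settles the open questions of
\cite{HPT25,PPSTTY25} mentioned above (Theorem~\ref{thm:resolve}).

\noindent\textbf{Organization of the Paper.}
Section~\ref{sec:prelim} fixes notation.  Section~\ref{sec:gfmi} defines \GFMi\
automata and compares them with GFM automata.  Section~\ref{sec:random}
introduces randomized simulation and proves it sound and complete.
Section~\ref{sec:decide} treats the decision problems.

\section{Preliminaries}
\label{sec:prelim}

A \emph{nondeterministic B\"uchi automaton} (NBA)
$\Aa=\langle\Sigma,Q,q_0,\Delta,\Gamma\rangle$ has a finite alphabet $\Sigma$, a
finite set $Q$ of states, an initial state $q_0$, transitions
$\Delta\subseteq Q\times\Sigma\times Q$, and accepting transitions
$\Gamma\subseteq\Delta$.  A \emph{run} is an infinite sequence of consecutive
transitions from $q_0$.  It is \emph{accepting} if it uses $\Gamma$ infinitely
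often.  We write $L(\Aa)$ for the language of $\Aa$, and $\Aa_q$ for $\Aa$ with
initial state $q$.  All automata are complete: every state has a successor on
every letter.

An NBA is \emph{limit deterministic} (an LDBA) if $Q$ is partitioned into $Q_i$
and $Q_f$ such that every state of $Q_f$ has a single successor on each letter,
this successor is in $Q_f$, and all accepting transitions start in $Q_f$.
Transitions from $Q_i$ to $Q_f$ are \emph{jumps}.  An LDBA is
\emph{cut deterministic} \cite{BDKKS17} if every state of $Q_i$ has at most one
successor in $Q_i$ on each letter.

An \emph{MDP} $\Mm$ consists of standard Borel spaces $S$ of states and $A$ of
actions, an initial state, and a stochastic kernel from $S\times A$ to
$\Sigma\times S$.  In each step the controller picks an action, and the kernel
draws a letter and the next state.  The MDP is \emph{finite} if $S$ and $A$ are,
and a \emph{Markov chain} if there is only one action.  A \emph{strategy} is a
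measurable function of the history and of a private random seed.  In the
\emph{product} $\Mm\times\Aa$, the controller also picks, after each step, a
transition of $\Aa$ on the letter just drawn.\footnote{As in \cite{STZ}, the
transition is chosen when its letter is known, but the next letter is not.}
We put
\begin{align*}
  \PSem^\Mm_\Aa &= \sup \Pr(\text{the word of $\Mm$ is in $L(\Aa)$}),\\
  \PSyn^\Mm_\Aa &= \sup \Pr(\text{the chosen run of $\Aa$ is accepting}),
\end{align*}
where the suprema range over the strategies of $\Mm$ and of $\Mm\times\Aa$,
respectively.  Clearly $\PSyn^\Mm_\Aa\le\PSem^\Mm_\Aa$.  The automaton is
\emph{GFM} if equality holds for all finite $\Mm$.  For finite $\Mm$, both
suprema are attained by pure finite-memory strategies.  Almost every run of a
finite Markov chain reaches a bottom strongly connected component and traverses
each finite path of that component infinitely often \cite{BK08}.

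Let $\Lambda$ be a finite alphabet whose letters each determine a letter of
$\Sigma$.  For instance, $\Lambda$ may be $\Sigma$ itself or the set of
transitions of another automaton.  A \emph{resolver} for $\Aa$ builds a run
on the fly: it maps every nonempty word over $\Lambda$ to the transition to be
taken on its last letter.  A \emph{randomized resolver} is a probability
distribution over resolvers.  For a probability measure $\mu$ on
$\Lambda^\omega$, let $\val_\Aa(\mu)$ be the supremum, over all resolvers, of
the probability that the run is accepting.  By Fubini's theorem, randomized
resolvers do no better.  Let $\Mm_\mu$ be the countable Markov chain that
generates $\mu$ and whose state is the prefix generated so far.  Then
$\PSyn^{\Mm_\mu}_\Aa=\val_\Aa(\mu)$.

We use the convergence and optional stopping theorems for bounded
supermartingales, and L\'evy's zero-one law \cite{Williams}.

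\section{Automata That Are Good for Arbitrary MDPs}
\label{sec:gfmi}

\begin{definition}[\GFMi\ automata]
  An NBA $\Aa$ is \emph{\GFMi} if $\PSyn^\Mm_\Aa=\PSem^\Mm_\Aa$ for all MDPs
  $\Mm$.  It \emph{dominates} an NBA $\Bb$ over the same alphabet if
  $\PSyn^\Mm_\Aa\ge\PSyn^\Mm_\Bb$ for all MDPs $\Mm$.
\end{definition}

The definition concerns values.  On infinite MDPs the suprema need not be
attained.  Actions and uncountable state spaces can be eliminated at once.

\begin{lemma}[Reduction to Measures]
  \label{lem:measures}
  \begin{enumerate}
  \item $\Aa$ is \GFMi\ iff $\val_\Aa(\mu)=\mu(L(\Aa))$ for every probability
    measure $\mu$ on $\Sigma^\omega$.
  \item $\Aa$ dominates $\Bb$ iff, for every probability measure $\mu$ on the
    runs of $\Bb$, $\val_\Aa(\mu)$ is at least the $\mu$-probability of the
    accepting runs.
  \item If $\Bb$ is \GFMi\ and $L(\Aa)=L(\Bb)$, then $\Aa$ is \GFMi\ iff $\Aa$
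    dominates $\Bb$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For the forward directions of (1) and (2), consider $\Mm_\mu$.  In (2), the
  controller of $\Mm_\mu\times\Bb$ can copy the generated run.  Conversely, a
  strategy for $\Mm$ induces a measure $\mu$ on words, and a strategy for
  $\Mm\times\Bb$ induces a measure $\mu$ on runs of $\Bb$.  A controller of
  $\Mm\times\Aa$ can play the same actions, recompute the run of $\Bb$ from the
  seed and the history, and apply any resolver.  It thus comes arbitrarily
  close to $\val_\Aa(\mu)$.  Fact (3) follows from
  $\PSyn^\Mm_\Aa\le\PSem^\Mm_\Aa=\PSyn^\Mm_\Bb$. \qed
\end{proof}

\subsection{GFM Automata Can Fail}

An automaton that starts afresh after a wrong guess tends to be GFM, because a
finite MDP keeps offering the same test \cite{STZ,ST23}.  An infinite MDP can
offer harder and harder tests.

\begin{theorem}[Exponential Gap]
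  \label{thm:gap}
  For every $n\ge1$ there are a GFM automaton $\Aa_n$ with $n+2$ states and a
  measure $\mu$ with $\mu(L(\Aa_n))=1$ such that $\val_\Aa(\mu)=0$ for every NBA
  $\Aa$ with fewer than $2^n-1$ states that recognizes $L(\Aa_n)$.  In
  particular, $\Aa_n$ is not \GFMi\ for $n\ge3$.
\end{theorem}
\begin{proof}
  The letters are $\$$, the numbers $1,\dots,n$, and the nonempty sets
  $Y\subseteq\{1,\dots,n\}$.  A \emph{block} is the word between two consecutive
  occurrences of $\$$.  It is \emph{good} if it is a sequence of pairs $Y\,i$
  with $i\in Y$.  The states of $\Aa_n$ are $\mathit{wait}$ (initial), $s$, and
  $1,\dots,n$.  Its transitions are $(s,Y,i)$ for $i\in Y$, $(i,i,s)$ for all
  $i$, and $(q,\$,s)$ for all $q$.  In all remaining cases it moves to
  $\mathit{wait}$.  Only $(s,\$,s)$ is accepting.  Thus $\Aa_n$ accepts the
  words with infinitely many good blocks.

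  On a finite MDP, fix an optimal finite-memory strategy.  Almost every run
  whose word is in $L(\Aa_n)$ then contains one and the same good block
  infinitely often.  Uniform guessing succeeds on each occurrence independently
  and with a fixed positive probability.  Hence $\Aa_n$ is GFM.

  Let $\mu$ generate $\$x_1\$x_2\$\cdots$, where $x_t$ consists of $t$
  independent pairs $Y\,i$, with $Y$ uniform and $i$ uniform in $Y$.  Fix $\Aa$
  as in the statement and a resolver.  For states $r,p$ of $\Aa$, let $K(r,p)$
  be the intersection of all $Y$ for which $(r,Y,p)$ is a transition.  Call a
  pair $Y\,i$ \emph{loose} if the run reads $Y$ by a transition $(r,Y,p)$ with
  $i\notin K(r,p)$.  For each $r$, some nonempty $Y$ differs from all sets
  $K(r,p)$.  If this $Y$ is drawn, then $K(r,p)\subsetneq Y$ for the chosen
  state $p$.  So each pair is loose with probability at least
  $\theta=1/(n2^n)$, conditionally on the past.  The block $x_t$ has fewer than
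  two loose pairs with probability at most $2(1-\theta)^{\lfloor t/2\rfloor}$.
  By the Borel--Cantelli lemma, almost surely all but finitely many blocks have
  two loose pairs.

  In a loose pair, $Y$ can be replaced by a set that does not contain $i$
  without changing the states of the run.  Do this for one pair in each block
  that has two.  Choose the pair so that, if the run has an accepting transition
  in the block, one such transition is left untouched.  An accepting run is then
  turned into an accepting run on a word with finitely many good blocks, which
  is impossible.  So the run is almost surely rejecting. \qed
\end{proof}

\subsection{GFM Automata That Remain Good}

On a finite MDP, the controller can wait until it knows the long-run behavior.
In general it can still wait until it is almost certain of it.

\begin{lemma}[Prediction]
  \label{lem:predict}
  Let $\mu$ be a probability measure on $\Lambda^\omega$ and $c$ a measurable
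  map from $\Lambda^\omega$ to a finite set.  There are maps $c_t$ on
  $\Lambda^t$ such that the probability of $c_t(w_1\cdots w_t)=c(w)$ tends to
  $1$.
\end{lemma}
\begin{proof}
  Let $c_t$ return a most likely value of $c$ given the first $t$ letters, and
  apply L\'evy's zero-one law. \qed
\end{proof}

\begin{theorem}[Transfer]
  \label{thm:transfer}
  Every cut-deterministic GFM automaton is \GFMi.
\end{theorem}
\begin{proof}
  Let $\Aa$ be such an automaton and $L=L(\Aa)$.  We may assume $q_0\in Q_i$
  and, after adding a rejecting sink to $Q_i$, that each state of $Q_i$ has
  exactly one successor in $Q_i$ on each letter.

  \smallskip\noindent\textbf{The default resolver.}
  Call $q$ \emph{reliable} if $\PSyn^\Mm_{\Aa_q}=\PSem^\Mm_{\Aa_q}$ for all
  finite Markov chains $\Mm$.  We claim that a reliable state $q$ has, on each
  letter $a$, a reliable successor with language $a^{-1}L(\Aa_q)$ (cf.\
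  \cite{STZ}).  Otherwise, each $a$-successor $q'$ has a finite Markov chain
  $\Mm_{q'}$ on which $\PSyn$ from $q'$ is below the probability of
  $a^{-1}L(\Aa_q)$.  (If the language of $q'$ is too small, use an ultimately
  periodic word.)  Consider the chain that emits $a$ and then behaves like
  $\Mm_{q'}$ for a uniformly random $q'$, which is drawn only in the second
  step.  Every choice of successor loses on one of these components and gains on
  none.  This contradicts the reliability of $q$.

  The \emph{default resolver} starts in the reliable state $q_0$ and always
  takes such a successor.  If it enters $Q_f$ on a word of $L$, its run is
  accepting.

  \smallskip\noindent\textbf{Tracking all jumps.}
  We use the age-ordered lists of \cite{EKRS17}.  The states of a deterministic
  transition system $\Cc$ are pairs of a state $p\in Q_i$ and a list of distinct
  states of $Q_f$.  Initially $p=q_0$ and the list is empty.  On a letter, $p$
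  moves within $Q_i$, all entries move to their successors, the targets of the
  available jumps are appended, and all but the first occurrence of each state
  are deleted.  After its jump, a run of $\Aa$ is always at some index of the
  list, and this index never increases.

  Let $E(w)$ be the set of transitions that $\Cc$ takes infinitely often on $w$.
  For a set $E$ of this form, call an index $h$ \emph{stable} if every
  transition in $E$ starts from a list with at least $h$ entries and deletes none
  of the first $h$.  Call a stable index \emph{good} if some transition in $E$
  moves entry $h$ along an accepting transition of $\Aa$.  A run on $w$ that has
  jumped eventually stays at one index, and this index is stable for $E(w)$.
  Conversely, a run at a stable index stays there while $\Cc$ uses only $E$.
  Hence $w\in L$ iff $E(w)$ has a good index.

  \smallskip\noindent\textbf{Choosing a jump.}
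  Call $E$ \emph{open} if $E=E(w)$ for some $w\in L$ on which the default run
  stays in $Q_i$.  Take a prefix $u$ of such a word that leads $\Cc$ to a state
  on $E$, and let $p$ be the first component of that state.  Then $p$ is
  reliable and $L(\Aa_p)=u^{-1}L$.  Let $\Mm_E$ be the finite Markov chain that
  starts in this state of $\Cc$ and picks outgoing transitions from $E$
  uniformly.  Its word $v$ almost surely satisfies $E(uv)=E$, and hence
  $v\in L(\Aa_p)$.  So an optimal strategy for $\Mm_E\times\Aa_p$ accepts almost
  surely.  Fix a jump that it makes with positive probability, say to $q_E$
  while $\Mm_E$ takes the transition $e_E$.  After this jump, the run is almost
  surely accepting.

  Now let $w$ be \emph{any} word with $E(w)=E$.  Suppose that $\Cc$ takes $e_E$
  at some time and uses only $E$ afterwards.  The run that jumps to $q_E$ at
  this time reaches a stable index after finitely many steps.  The chain $\Mm_E$
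  produces the same steps with positive probability, so this index is good.  The
  run on $w$ is therefore accepting.

  \smallskip\noindent\textbf{The resolver.}
  Given $\mu$, follow the default resolver up to time $t$, and then use
  Lemma~\ref{lem:predict} to make a prediction $E$ for $E(w)$.  If $E$ is open,
  continue until $\Cc$ takes $e_E$ and, if still in $Q_i$, jump to $q_E$.  In all
  other cases keep following the default resolver.  This accepts every $w\in L$
  for which the prediction is correct and $\Cc$ uses only $E(w)$ after time $t$.
  The probability of these two conditions tends to $1$ as $t$ grows.  Hence
  $\val_\Aa(\mu)=\mu(L)$, and Lemma~\ref{lem:measures} applies. \qed
\end{proof}

We recall two games from \cite{HPSSTW20}.  In the \emph{simulation game}, a
spoiler builds a run of $\Bb$, and a duplicator answers each transition with a
transition of $\Aa$ on the same letter.  He wins if his run is accepting or hers
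is not.  In the \emph{$\ell$-GAEC simulation game}, the spoiler must also
announce, at a time of her choice, a set of transition sequences of length
$\ell$.  She loses unless, from then on, exactly these sequences occur, each of
them infinitely often.  A win for the duplicator in any of the accepting
end-component (AEC) simulation games of \cite{HPSSTW20} entails a win in some
$\ell$-GAEC game.

\begin{theorem}
  \label{thm:aec}
  If the duplicator wins the simulation game, or the $\ell$-GAEC simulation game
  for some $\ell$, then $\Aa$ dominates $\Bb$.
\end{theorem}
\begin{proof}
  It suffices to treat the second game, which is easier for the duplicator.  Let
  $\mu$ be a measure on runs of $\Bb$, and let $c$ map a run to the set of
  sequences of length $\ell$ that occur infinitely often in it.  Follow the
  duplicator's winning strategy, and at time $t$ supply it with the prediction
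  $c_t$ as the announcement.  The run of $\Bb$ complies with the announcement
  with probability tending to $1$.  Whenever it complies and is accepting, the
  run of $\Aa$ is accepting.  Now apply Lemma~\ref{lem:measures}. \qed
\end{proof}

The subset and breakpoint construction turns every NBA $\Aa$ into a
language-equivalent cut-deterministic GFM automaton \cite{HLSTZ15}, which we
call the \emph{standard LDBA} of $\Aa$.  The \emph{slim automaton} of $\Aa$ has
the same language and simulates the standard LDBA
\cite[Theorems 1 and 2]{HPSSTW20}.

\begin{corollary}
  \label{cor:standard}
  Standard LDBAs and slim automata are \GFMi.  So is every NBA that simulates or
  AEC-simulates a language-equivalent \GFMi\ automaton.
\end{corollary}

In particular, no AEC simulation of a standard LDBA can establish that the
automaton $\Aa_3$ from Theorem~\ref{thm:gap} is GFM.

\section{Randomized Simulation}
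\label{sec:random}

The games above let the spoiler watch the duplicator and require him to win
surely.  An MDP does neither.  We now define a game that matches MDPs exactly.

A \emph{segment} is a finite path of $\Bb$ that contains an accepting
transition.  An \emph{$N$-challenge} is a path from the initial state of $\Bb$
that is cut into $N$ segments.  It is shown to a resolver for $\Aa$ one
transition at a time, each with a bit that tells whether the transition ends a
segment.  The \emph{score} of the resolver is the number of segments during
which it takes an accepting transition of $\Aa$.

\begin{definition}[Randomized simulation]
  $\Aa$ \emph{randomly simulates} $\Bb$ if, for all $k\in\Nat$ and $\eps>0$,
  there are an $N$ and a randomized resolver that, on every $N$-challenge,
  scores at least $k$ with probability at least $1-\eps$.
\end{definition}

Segments may be arbitrarily long, and $N$ must not depend on their lengths.  It
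also matters that the spoiler chooses the cuts and that each segment counts only
once.  For example, the usual automaton for ``eventually always $a$'' can take
any number of accepting transitions on $ab\,aab\,aaab\cdots$, although it
rejects this word.

\begin{theorem}[Randomized Simulation Is Sound and Complete]
  \label{thm:main}
  For NBAs $\Aa$ and $\Bb$ over the same alphabet, the following are equivalent.
  \begin{enumerate}
  \item $\Aa$ dominates $\Bb$.
  \item For all $k\in\Nat$ and $\eps>0$ there is an $N$ such that, for every
    finitely supported distribution on $N$-challenges, some resolver scores at
    least $k$ with probability at least $1-\eps$.
  \item $\Aa$ randomly simulates $\Bb$.
  \end{enumerate}
\end{theorem}

With Lemma~\ref{lem:measures} and Corollary~\ref{cor:standard}, this gives the
characterization we are after.

\begin{corollary}
  \label{cor:char}
  An NBA is \GFMi\ iff it randomly simulates its standard LDBA.
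\end{corollary}

Condition (2) speaks only of finite acyclic Markov chains.  To be good for
infinite MDPs is therefore to make progress on finite ones at a rate that does
not depend on the model.  Condition (3) adds that this rate can be achieved by a
random rule, possibly with memory, that does not depend on the model either.

\subsection{Counting Accepting Intervals}

The main difficulty is soundness.  The game provides a resolver for each $k$,
whereas the B\"uchi condition asks for one resolver that takes infinitely many
accepting transitions.  We bridge this gap by using that $\Aa$ has finitely many
states.

Fix a probability measure $\mu$ on $\Lambda^\omega$.  A \emph{position} is a
pair $x=(u,q)$ of a prefix $u\in\Lambda^*$ of positive probability and a state
$q\in Q$.  Its \emph{depth} is $|u|$.  A resolver started in $x$, with input
drawn from $\mu$ conditioned on $u$, produces random positions
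$X_0=x,X_1,X_2,\dots$  Let $\tau$ be the number of steps up to and including its
first accepting transition.  For a function $f$ from positions to $[0,1]$, put
\[
  (\Pre f)(u,q)=\sum_{a}\mu(a\mid u)\max_{q'}f(ua,q'),\qquad
  (\Hit f)(x)=\sup\,\eE\bigl[\ind_{\tau<\infty}\,f(X_\tau)\bigr].
\]
Here $a$ ranges over the possible next letters, $q'$ over the successors of $q$
on $a$, and the supremum over the resolvers started in $x$.

Suppose $\Pre f\le f$.  Then $f(X_t)$ is a bounded supermartingale under every
resolver, so $\Hit f\le f$.  The value $(\Hit f)(u,q)$ is given by the formula
for $\Pre$ if we use $f$ after accepting transitions and $\Hit f$ after the
others.  Hence $\Pre\,\Hit f\le\Hit f$.  If $\Pre f=f$, then the
\emph{$f$-greedy} resolver, which picks a maximizing $q'$, makes $f(X_t)$ a
martingale.  Finally, $\Pre$ is monotone and commutes with pointwise limits,
because its sum and its maximum are finite.  We can therefore define
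\[
  z_0=1,\qquad y_j=\Hit\,z_j,\qquad z_{j+1}=\lim_{d\to\infty}\Pre^d\,y_j,
\]
and we have $\Pre\,z_j=z_j$ and $z_{j+1}\le y_j\le z_j$.

Informally, $z_j$ is the value of taking $j$ accepting transitions when an
arbitrarily long wait is imposed before each of them.  On a single word, the two
steps of this iteration correspond to the removal of endangered and of finite
vertices in \cite{KV01}, and the iteration stops after boundedly many rounds.
With probabilities it need not stop, but its limit is as small as we need.

\begin{lemma}[Ranks]
  \label{lem:ranks}
  Let $z=\inf_j z_j$, and let $x_0$ be the position formed by the empty prefix
  and $q_0$.  Then $z(x_0)\le\val_\Aa(\mu)$.
\end{lemma}
\begin{proof}
  We first show $z\le\Hit\,z$.  Fix a position $x$.  For each $j\ge1$, choose a
  resolver $\rho_j$ started in $x$, with positions $X^j_t$ and first accepting
  time $\tau_j$, such that
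  \begin{equation}
    \label{eq:choice}
    \eE\bigl[\ind_{\tau_j<\infty}\,z_j(X^j_{\tau_j})\bigr]
    \ge y_j(x)-\tfrac1j\ge z(x)-\tfrac1j .
  \end{equation}
  We may take $\rho_j$ to be $z_j$-greedy after $\tau_j$.  We run all these
  resolvers on the \emph{same} random input.  Almost surely, all limits
  $Z^j_i=\lim_t z_i(X^j_t)$ exist.  They are nonincreasing in $i$.  Let
  $Z^j_\infty=\lim_i Z^j_i$.

  Fix an input on which these limits exist.  Among any $|Q|+1$ of the resolvers,
  some two are in the same state at infinitely many times.  These two have the
  same sequence of limits $(Z^j_i)_{i\in\Nat}$.  So, as $j$ varies, there are at
  most $|Q|$ different such sequences, and their convergence is uniform in $j$.
  That is, $D_i=\sup_j(Z^j_i-Z^j_\infty)$ tends to $0$ almost surely.  By bounded
  convergence, $\eE D_i\to0$.

  Given the input up to a finite time $\tau_j$, the conditional expectation of
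  $Z^j_\infty$ is at most that of $Z^j_i$, which is at most $z_i(X^j_{\tau_j})$.
  As this holds for all $i$, it is at most $z(X^j_{\tau_j})$.  By greediness, the
  conditional expectation of $Z^j_j$ equals $z_j(X^j_{\tau_j})$.  With
  \eqref{eq:choice} we obtain
  \begin{align*}
    (\Hit\,z)(x)
    &\ge\eE\bigl[\ind_{\tau_j<\infty}\,z(X^j_{\tau_j})\bigr]
     \ge\eE\bigl[\ind_{\tau_j<\infty}\,Z^j_\infty\bigr]\\
    &\ge\eE\bigl[\ind_{\tau_j<\infty}\,Z^j_j\bigr]-\eE D_j
     \ge z(x)-\tfrac1j-\eE D_j .
  \end{align*}
  Letting $j\to\infty$ gives $z\le\Hit\,z$.

  Now let $\eps>0$ and start in $x_0$.  After $m\ge0$ accepting transitions,
  switch to a resolver that is within $\eps2^{-m-1}$ of the supremum defining
  $\Hit\,z$ at the current position.  Let $\sigma_m$ be the time of the $m$-th
  accepting transition.  By induction,
  $\eE[\ind_{\sigma_m<\infty}\,z(X_{\sigma_m})]\ge z(x_0)-\eps$ for all $m$.
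  Since $z\le1$, the run is accepting with probability at least $z(x_0)-\eps$.
  \qed
\end{proof}

Given \emph{checkpoints} $0=t_0<t_1<\cdots$, call an interval $(t_m,t_{m+1}]$
\emph{accepting} if the run of $\Aa$ takes an accepting transition in it.

\begin{lemma}[Counting]
  \label{lem:count}
  For every $\eps>0$ there are a $k\in\Nat$ and a function $g\colon\Nat\to\Nat$
  with the following property.  If the checkpoints satisfy
  $t_{m+1}\ge t_m+g(t_m)$ for all $m$, then every resolver has $k$ or more
  accepting intervals with probability at most $\val_\Aa(\mu)+\eps$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:ranks}, there is a $J\ge1$ with
  $z_J(x_0)\le\val_\Aa(\mu)+\eps/2$.  Let $k=2J$ and $\eta=\eps/(2J)$.  There are
  finitely many positions of each depth $t$.  So we can choose $g(t)$ such that
  $(\Pre^d y_j)(x)\le z_{j+1}(x)+\eta$ for all $x$ of depth $t$, all $j<J$, and
  all $d\ge g(t)$.

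  For a position $x$ whose depth is a checkpoint, let $V_j(x)$ be the supremum of
  the probabilities of having at least $2j$ further accepting intervals.  We
  show $V_j(x)\le z_j(x)+j\eta$ for all $j\le J$ by induction.  The case $j=J$
  and $x=x_0$ proves the lemma.  The case $j=0$ is trivial.

  For the step, let $x$ have depth $t_m$, and consider first a position $x'$ of
  depth $t_{m+1}$.  To have $2j+1$ accepting intervals from $x'$, a resolver must
  take a first accepting transition, at time $\tau$.  It must then have $2j$
  accepting intervals after the first checkpoint that it reaches at a time
  $\tau'\ge\tau$.  By the induction hypothesis and optional stopping, the
  probability of this is at most
  \[
    \eE\bigl[\ind_{\tau<\infty}\,z_j(X_{\tau'})\bigr]+j\eta
    \le\eE\bigl[\ind_{\tau<\infty}\,z_j(X_{\tau})\bigr]+j\eta
    \le y_j(x')+j\eta .
  \]
  Having $2j+2$ accepting intervals after $t_m$ requires $2j+1$ after $t_{m+1}$.
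  Therefore
  $V_{j+1}(x)\le(\Pre^{t_{m+1}-t_m}y_j)(x)+j\eta\le z_{j+1}(x)+(j+1)\eta$. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\noindent\textbf{(3) implies (1).}
Let $\mu$ be a measure on runs of $\Bb$ under which the accepting runs have
probability $p>0$, and let $\mu'$ be $\mu$ conditioned on acceptance.  Since
$\val_\Aa(\mu)\ge p\cdot\val_\Aa(\mu')$, it suffices by Lemma~\ref{lem:measures}
to show $\val_\Aa(\mu')=1$.

Let $\eps>0$.  Take $k$ and $g$ from Lemma~\ref{lem:count} for $\mu'$, and take
$N$ and a randomized resolver from (3).  Choose the checkpoints one by one.
Make $t_{m+1}\ge t_m+g(t_m)$ so large that $\Bb$ takes an accepting transition
in $(t_m,t_{m+1}]$ with $\mu'$-probability at least $1-\eps2^{-m-1}$.  Then the
first $N$ intervals form an $N$-challenge with probability at least $1-\eps$.
Supply the randomized resolver with the checkpoints as cuts.  It has $k$
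accepting intervals with probability at least $1-2\eps$, and so does some
resolver without randomization.  Lemma~\ref{lem:count} gives
$\val_\Aa(\mu')\ge1-3\eps$.

\smallskip\noindent\textbf{(2) implies (3).}
Fix $k$ and $\eps$, and take $N$ from (2).  The resolvers form a closed subset of
a countable product of finite sets.  Hence the randomized resolvers form a
compact space in the weak topology.  The score on a given challenge depends on
finitely many choices.  So, for each $N$-challenge, the randomized resolvers
that score at least $k$ on it with probability at least $1-\eps$ form a closed
set.  By (2) and von Neumann's minimax theorem, any finitely many of these sets
intersect.  By compactness, they all do.

\smallskip\noindent\textbf{(1) implies (2).}
Suppose that (2) fails for $k$ and $\eps$.  We glue the finite counterexamples
into an infinite one.

Let $b$ be a state of $\Bb$ and $\nu$ a finitely supported distribution on
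sequences of $N$ consecutive segments from $b$.  The \emph{profile} of $\nu$ is
the vector in $[0,1]^{Q\times\{0,\dots,k\}}$ whose entry $(q,j)$ is the maximal
probability of scoring at least $j$ against $\nu$ from $q$.  Entries with $j=0$
are $1$, and we read negative $j$ as $0$.  Let $C_N(b)$ be the set of these
profiles.  Let $C(b)$ be the set of limits of sequences $W^{(i)}\in C_{N_i}(b)$
with $N_i\to\infty$.  Compactness gives two facts, where distances are in the
maximum norm and $b_0$ is the initial state of $\Bb$.
\begin{enumerate}
\item[(a)] Some $W_0\in C(b_0)$ has $W_0(q_0,k)\le1-\eps$.
\item[(b)] For every $\delta>0$ and all sufficiently large $N$, each element of
  $C_N(b)$ is within $\delta$ of an element of $C(b)$, for all $b$.
\end{enumerate}

Let $W\in C(b)$ and $\delta>0$.  Choose $N$ such that (b) holds for $N$ and some
distribution $\nu$ on $N+1$ segments from $b$ has a profile within $\delta$ of
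$W$.  Let $s$ be a possible first segment, ending in $b_s$.  Choose
$W_s\in C(b_s)$ within $\delta$ of the profile of the conditional distribution
of the remaining $N$ segments.  Now draw $s$ from the first marginal of $\nu$.
Suppose a resolver reads $s$ from $q$, ends in $q'$, and scores $e\in\{0,1\}$.
Since it could continue optimally against the rest of $\nu$, we have for all $j$
\begin{equation}
  \label{eq:step}
  \eE\bigl[W_s(q',j-e)\bigr]\le W(q,j)+2\delta .
\end{equation}

Start with $W_0$ and repeat this step forever.  In step $m\ge1$, apply it to the
current vector $W_{m-1}$ with $\delta=\eps2^{-m-2}$, and let $W_m$ be the vector
attached to the drawn segment.  This defines a measure on infinite sequences of
consecutive segments.  Let $q_m$ and $e_m$ be the state and the total score of a
resolver after $m$ segments.  By (a) and \eqref{eq:step},
\[
  \Pr(e_m\ge k)\le\eE\bigl[W_m(q_m,k-e_m)\bigr]\le1-\eps/2
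  \qquad\text{for all } m.
\]
An accepting run of $\Aa$ has unbounded score.  Forgetting the cuts, which cannot
help the resolver, we obtain a measure $\mu$ on accepting runs of $\Bb$ with
$\val_\Aa(\mu)\le1-\eps/2$.  By Lemma~\ref{lem:measures}, $\Aa$ does not dominate
$\Bb$. \qed

\section{Decision Problems}
\label{sec:decide}

\subsection{Simulating Coins by Guesses}

Randomized simulation brings probabilistic automata into play, although $\Aa$
has no probabilistic transitions.  The device is the jointly controlled lottery,
which Chatterjee et al.\ \cite{CDGH10} used to remove chance from games with
partial observation.

We present a probabilistic automaton over an alphabet $\Theta$ by a function
$\pi\colon S\times\Theta\times\mathbb Z_D\to S$, whose last argument is a
uniformly random \emph{coin}.  Its \emph{guessing version} is a nondeterministic
automaton over $\Theta\times\mathbb Z_D$ with states $S\times\mathbb Z_D$ and
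transitions
\[
  (s,g)\xrightarrow{(a,r)}\bigl(\pi(s,a,g+r),g'\bigr)
  \qquad\text{for all } g'\in\mathbb Z_D .
\]
The guess $g$ is thus made before the \emph{offset} $r$ is read.  On any input,
suitable guesses produce any desired sequence of coins $g+r$.  Moreover, the
coins are independent and uniform in each of the following cases.
\begin{enumerate}
\item[(G)] The input is fixed, and the guesses are independent and uniform.
\item[(O)] The $\Theta$-components of the input are fixed, the offsets are
  independent and uniform, and the guesses are made by any resolver.
\end{enumerate}

An $\omega$-automaton is \emph{stochastically resolvable} \cite{HPT25} if some
finite-memory randomized resolver almost surely produces an accepting run on
each word of its language.  It is \emph{memoryless stochastically resolvable} if
a memoryless one does.  A nondeterministic finite automaton (NFA) is
\emph{positively resolvable} \cite{PPSTTY25} if, for some $\lambda>0$, a
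memoryless randomized resolver succeeds with probability at least $\lambda$ on
each word of its language.  A run of a co-B\"uchi automaton is accepting if it
takes only finitely many rejecting transitions.

\begin{theorem}[Resolvability]
  \label{thm:resolve}
  Stochastic resolvability and memoryless stochastic resolvability are
  undecidable for B\"uchi automata and for co-B\"uchi automata.  Positive
  resolvability is undecidable for NFAs.  These problems remain undecidable if
  resolvers may use unbounded memory.
\end{theorem}
\begin{proof}
  It is undecidable whether a probabilistic automaton with rational
  probabilities accepts words with probability arbitrarily close to $1$
  \cite{GO10}.  By complementing the final states, it is undecidable whether
  $\lambda=\inf_w f(w)$ is $0$, where $f$ is the acceptance probability.  We may
  assume $f(w)>0$ for all $w$.  To ensure this, add a letter that changes no
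  state, run in parallel an automaton that accepts $w$ with probability
  $2^{-|w|}$, and accept if either automaton does.  This preserves $\lambda$.
  Let $s_0$ be the initial state.

  The NFA moves on its first letter from a fresh initial state to any
  $(s_0,g)$, and then follows the guessing version.  A state $(s,g)$ is final if
  $s$ is.  As $f>0$, it accepts all nonempty words.  By (G), uniform guessing
  succeeds with probability at least $\lambda$ on each of them.  By (O), for every
  randomized resolver and every $w$, some choice of offsets for $w$ gives a
  success probability of at most $f(w)$.  So the NFA is positively resolvable iff
  $\lambda>0$.

  For infinite words, add a letter $\$$ and a sink $\top$.  The automaton waits
  for the first $\$$, moves to any $(s_0,g)$, and follows the guessing version.
  On each later $\$$, it moves from $(s,g)$ to $\top$ if $s$ is final, and to any
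  $(s_0,g')$ otherwise.  In the B\"uchi variant, the $\$$-loop on $\top$ is
  accepting, and the language consists of the words with infinitely many $\$$.
  In the co-B\"uchi variant, the $\$$-transitions that do not lead to $\top$ are
  rejecting.  Its language contains all words, and every run on a word with
  finitely many $\$$ is accepting.  In both variants, a run on a word with
  infinitely many $\$$ is accepting iff it reaches $\top$.

  If $\lambda>0$, uniform guessing reaches $\top$ almost surely on such a word, by
  (G).  If $\lambda=0$, choose words $w_t$ with $\sum_t f(w_t)\le\frac12$.  On
  $\$w_1\$w_2\$\cdots$ with random offsets, every randomized resolver reaches
  $\top$ with probability at most $\frac12$, by (O).  By Fubini's theorem, the same
  bound holds for some fixed choice of offsets. \qed
\end{proof}

\subsection{Recognizing \GFMi\ Automata}

For the exact complexity, we have to encode sentences
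$\exists i\,\forall j\,\exists m\,R(i,j,m)$ with decidable $R$.  Their truth is
$\Sigma^0_3$-complete.  We first encode them by three \emph{$\Nat$-rational}
functions, that is, functions on finite words computed by weighted automata with
weights in $\Nat$.  Such functions are effectively closed under sum, pointwise
product, Cauchy product, and star of functions that vanish on the empty word
\cite{BR11}.  In particular, they include all polynomials with coefficients in
$\Nat$ in the numbers of occurrences of the letters.

\begin{lemma}
  \label{lem:weights}
  From a sentence $\varphi$ as above, one can compute an alphabet $\Theta_0$ and
  positive $\Nat$-rational functions $\alpha,\beta,\gamma$ on $\Theta_0^*$ such
  that the following holds.
  \begin{enumerate}
  \item If $\varphi$ is true, there is an $I\ge1$ such that, for every $K\ge1$,
    some $w$ satisfies $K\alpha(w)\le\beta(w)$ and $\gamma(w)=I\beta(w)$.
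  \item If $\varphi$ is false, then for every $\delta>0$ there is a $K$ such that
    all $w$ satisfy $\beta(w)\le K\alpha(w)+\delta\gamma(w)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The set of pairs $(i,j)$ with $\forall j'\le j\;\exists m\,R(i,j',m)$ is
  recursively enumerable.  By the Davis--Putnam--Robinson--Matiyasevich theorem
  \cite{Mat93}, we can compute an integer polynomial $p$ such that $(i,j)$ is in
  this set iff $p(i,j,\vec x)=0$ has a solution $\vec x$ in natural numbers.  So
  $\varphi$ is true iff, for some $i$, there are solutions for infinitely many
  $j$.  Write $p^2=p_+-p_-$, where $p_+$ and $p_-$ have coefficients in $\Nat$,
  and put
  \[
    I=i+1,\qquad J=j+1,\qquad F=J(1+9p_+),\qquad G=J(2+9p_-).
  \]

  The alphabet $\Theta_0$ has a letter for each variable of $p$ and a separator
  $\#$.  The separators cut a word $w$ into $n\ge1$ \emph{items}.  An item
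  assigns to each variable the number of occurrences of its letter.  It is
  \emph{valid} if it makes $p$ vanish.  With a subscript $l$ denoting the value
  on the $l$-th item, define
  \begin{gather*}
    \alpha(w)=\prod_l F_l+\sum_l\prod_{h\ne l}G_h,\\
    \beta(w)=\sum_l J_l\prod_{h\ne l}G_h,\qquad
    \gamma(w)=\sum_l I_lJ_l\prod_{h\ne l}G_h .
  \end{gather*}
  These functions are positive, and $\Nat$-rational by the closure properties.
  Give item $l$ the \emph{weight} $m_l=J_l/G_l\in(0,\frac12]$, and let
  $M=\sum_l m_l$.  After division by $\prod_l G_l$, the three values become
  \[
    \alpha'=\prod_l\bigl(1+(9p_l^2-1)m_l\bigr)+\sum_l\frac{m_l}{J_l},\qquad
    \beta'=M,\qquad \gamma'=\sum_l I_l\,m_l .
  \]

  For (1), fix an $i$ with solutions for infinitely many $j$.  Take a valid item
  with this $i$ and with $J\ge2K$.  Let $m$ be its weight, and repeat it $n$
  times.  Then $\gamma'=I\beta'$, and
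  $\alpha'=(1-m)^n+nm/J\le nm/K=\beta'/K$ for large $n$.

  For (2), choose $K\ge1$ such that every valid item with $I<4/\delta$ has
  $J\le K/4$.  Suppose $\beta'>K\alpha'+\delta\gamma'$.  As $\gamma'<M/\delta$,
  the items with $I\ge4/\delta$ have total weight below $M/4$.  As
  $\sum_l m_l/J_l<M/K$, so do the items with $J\le K/4$.  Hence the valid items
  have total weight below $M/2$.  In the product in $\alpha'$, a valid item
  contributes the factor $1-m_l\ge e^{-2m_l}$, and an invalid item contributes at
  least $1+8m_l\ge e^{3m_l}$.  Thus $\alpha'\ge e^{M/2}\ge M=\beta'$, a
  contradiction. \qed
\end{proof}

The reduction lets repeated rounds be decided by outcomes of tiny probability,
an idea that goes back to Freivalds \cite{Fre81} and to Condon and Lipton
\cite{CL89}.

\begin{theorem}[Complexity]
  \label{thm:pi3}
  Deciding whether an NBA is \GFMi\ is $\Pi^0_3$-complete.  Hardness holds for
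  LDBAs that are GFM and whose language is the set of words with infinitely many
  letters from a given set.
\end{theorem}
\begin{proof}
  For membership, use Corollary~\ref{cor:char} and condition (2) of
  Theorem~\ref{thm:main}.  We may restrict $\eps$ to rationals and, by
  continuity, the distributions to those with rational probabilities.  The best
  probability against such a distribution is computable.  The condition then
  has the form $\forall\exists\forall$ with a decidable matrix.

  For hardness, we construct from $\varphi$ an automaton that is \GFMi\ iff
  $\varphi$ is false.

  \smallskip\noindent\textbf{Rounds.}
  A \emph{round} is a word $w\in\Theta_0^*$ followed by one of two
  \emph{terminators}, $!$ and $\$$.  Take weighted automata for $\alpha$,
  $\beta$, and $\gamma$, and form their union with a fresh common initial state.
  Let $D$ exceed the total outgoing weight of every state on every letter, as
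  well as the sum of its three final weights.  Divide all weights by $D$, send
  the missing probability to an idle state, and apply the final weights when a
  terminator is read.  This gives a probabilistic automaton that ends a round
  with at most one of three \emph{outcomes}.  The outcomes \emph{prize},
  \emph{crash}, and \emph{exit} have probabilities $\alpha(w)$, $\beta(w)$, and
  $\gamma(w)$, each divided by $D^{|w|+1}$.  From now on, $\alpha,\beta,\gamma$
  denote these probabilities.  The scaling does not affect
  Lemma~\ref{lem:weights}.

  \smallskip\noindent\textbf{The automaton.}
  The NBA $\Aa$ waits for the first $\$$.  It then runs the guessing version of
  this automaton round by round, starting each round afresh.  It is in
  \emph{safe} or in \emph{bold} mode, initially safe, and has two sinks $\top$
  and $\bot$.  At the end of a round it proceeds as follows.
  \begin{itemize}
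  \item In safe mode, a prize leads to $\top$.  Otherwise $\Aa$ continues in safe
    mode or, if the terminator is $\$$, may switch to bold mode.
  \item In bold mode, a crash leads to $\bot$, and a prize or an exit leads to
    $\top$.  Without an outcome, $\Aa$ moves to $\top$ on $\$$ and continues in
    bold mode on $!$.
  \end{itemize}
  The accepting transitions are the loops on $\top$ that read $\$$, with any
  offset.  So $\Aa$ is an LDBA.  As a prize is possible in every round, its
  language $L$ consists of the words with infinitely many $\$$.  It is GFM.
  Indeed, on a finite MDP under an optimal finite-memory strategy, almost every
  run whose word is in $L$ repeats some round infinitely often.  Staying in safe
  mode and guessing uniformly then yields a prize almost surely.

  \smallskip\noindent\textbf{If $\varphi$ is true.}
  For $t\ge1$, take $w_t$ from Lemma~\ref{lem:weights}(1) with $K=2^{t+2}$, and
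  let $n_t=\lceil1/\beta(w_t)\rceil$.  Block $t$ consists of $n_t$ rounds on
  $w_t$, the last terminated by $\$$ and the others by $!$.  Let $\mu$ generate
  $\$$ followed by blocks $1,2,\dots$, with independent uniform offsets.  Then
  $\mu(L)=1$, and (O) applies to every resolver.

  The probability of reaching $\top$ from safe mode is at most
  $\sum_t n_t\alpha(w_t)\le\sum_t2^{-t-1}=\frac12$.  A run that stays in safe
  mode forever is rejecting.  Suppose a run switches to bold mode at the start of
  block $t$.  This block has an outcome with probability at least
  $1-(1-\beta(w_t))^{n_t}\ge\frac12$.  Given that it has one, the first outcome is
  a crash with probability $\beta/(\alpha+\beta+\gamma)\ge1/(I+2)$.  Every
  resolver therefore fails with probability at least $1/(4(I+2))$, and $\Aa$ is
  not \GFMi.

  \smallskip\noindent\textbf{If $\varphi$ is false.}
  Let $\delta>0$, and take $K$ from Lemma~\ref{lem:weights}(2).  For $T\ge2$, let
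  $\rho_T$ guess uniformly and, if still in safe mode, switch to bold mode at the
  $T$-th $\$$.  Fix a word of $L$, and let $w_1,w_2,\dots$ be the words of its
  rounds.  By (G), the rounds behave as in the probabilistic automaton.

  If $\sum_t\alpha(w_t)=\infty$, the probability of a prize before the $T$-th
  $\$$ tends to $1$.  Otherwise, let $b_t$ be the probability that round $t$
  starts in bold mode.  The run can fail only by a crash, which has probability
  \[
    \sum_t b_t\beta(w_t)\le K\sum_t b_t\alpha(w_t)+\delta\sum_t b_t\gamma(w_t).
  \]
  The first sum on the right is bounded by a tail of $\sum_t\alpha(w_t)$, which
  tends to $0$ as $T$ grows.  The second is the probability of an exit in bold
  mode, and hence at most $1$.  So, on each word of $L$, the success probability
  of $\rho_T$ has limit inferior at least $1-\delta$.  By Fatou's lemma,
  $\val_\Aa(\mu)\ge(1-\delta)\mu(L)$ for every $\mu$.  As $\delta$ was arbitrary,
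  $\Aa$ is \GFMi\ by Lemma~\ref{lem:measures}. \qed
\end{proof}

\begin{corollary}
  No sound proof system with finite, effectively checkable certificates
  establishes the \GFMi\ property of all automata that have it.  The same holds
  for its negation.
\end{corollary}

In contrast, the property is in {\sc ExpTime} for cut-deterministic automata, by
Theorem~\ref{thm:transfer} and \cite{STZ}.

\section{Conclusion}

A B\"uchi automaton is good for arbitrary MDPs exactly when its nondeterminism
can be resolved at random, at a rate that is independent of the model.  This
requirement is strictly stronger than the GFM property, can cost exponentially
many states, and cannot be decided.  It is nevertheless met by cut-deterministic
GFM automata and preserved by simulation and AEC simulation.  For infinite state
spaces, automata should therefore be built or certified with these tools: a
positive answer from a decision procedure for the GFM property is not enough.

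Our completeness theorem does not cover parity automata, and it does not give a
complete simulation for the original, finite GFM property.  Both are natural
next steps.  Another is to bound $N$ in terms of $k$ and $\eps$ for the automata
used in practice, which would turn randomized simulation into a quantitative
measure of how well an automaton supports learning.

\end{document}
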